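\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\eps{\varepsilon}
\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\fS{\mathfrak S}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cI{\mathcal I}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\sn{\mathsf n}\def\sa{\mathsf a}\def\sT{\mathsf T}
\def\d{\,{\rm d}}

\title{Sharper error terms for the quadratic determinant equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the integer solutions of $x_1x_4-x_2x_3=h$ in $[-N,N]^4$ with an error of $O(N^{21/16+\eps})$, uniformly in $1\leq h\leq 2N^2$. Under the Ramanujan--Petersson conjecture the error is $O(N^{7/6+\eps})$. The previous exponent, due to Chapman--Mudgal, was $3/2$. We also prove square-root cancellation whenever $h=N^2+O(N^{3/2})$ or $h\ll N^{7/4}$. This was known for $h=N^2+O(N)$ and for $h\ll N$.
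\end{abstract}

\maketitle

\section{Introduction}

The accuracy with which one can count solutions of $x_1x_4-x_2x_3=h$ depends on the shape of the region in which they lie. For a Euclidean ball of radius $N$ and $h=1$, Selberg obtained the error term $O(N^{4/3})$, see \cite[Chapter 12]{Iw}. For the binary additive divisor problem, where $0<x_2x_3\leq N^2$, Motohashi \cite{Mo} obtained $O_\eps(N^{4/3+\eps})$ in a wide range of $h$. In both problems the true error is expected to be about $N$.

Our subject is the count in a box,
\[ T(h,N)=|\{\mathbf x\in\Z^4\cap[-N,N]^4: x_1x_4-x_2x_3=h\}|. \]
The associated singular series and real density are
\[ \fS_h=\frac1{\zeta(2)}\sum_{d\mid h}\frac1d,\qquad
\sigma_\infty(\lambda)=\lim_{\eta\to0^+}\frac{{\rm vol}\{\mathbf x\in[-1,1]^4:|x_1x_4-x_2x_3-\lambda|<\eta\}}{2\eta}, \]
and we write
\[ E(h,N)=T(h,N)-\sigma_\infty(h/N^2)\fS_hN^2. \]
Chapman--Mudgal \cite[Theorem 1.1]{CM2} proved that $E(h,N)\ll_\eps N^{3/2+\eps}$ for every $h$. Their main result \cite[Theorem 1.3]{CM2} is that, with $\Delta=h-N^2$ and $1\leq h\leq 2N^2$,
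\begin{equation}\label{CM}
T(h,N)=\Big(\frac8{\zeta(2)}-4\Big)N^2\sum_{d\mid h}\frac1d+O_\eps(N^{1+\eps}+N^\eps|\Delta|).
\end{equation}
For small $h$, following work of Afifurrahman \cite{Af} and Ganguly--Guria \cite{GG1}, it was shown in \cite{CM1,DHP} that $T(h,N)=16\fS_hN^2+O_\eps(N^\eps(N+h))$. Hence the bound
\begin{equation}\label{conj}
E(h,N)\ll_\eps N^{1+\eps},
\end{equation}
which is suggested in \cite{CM2} for all $h$, is known for $\Delta\ll N$ and for $h\ll N$.

Our first theorem applies to every $h$. Fix $\theta\in[0,7/64]$ such that the normalised Hecke eigenvalues of all Hecke--Maass cusp forms for ${\rm SL}_2(\Z)$ satisfy $|\lambda_f(n)|\leq\tau(n)n^\theta$. By Kim--Sarnak \cite[Appendix 2]{Kim} one may take $\theta=7/64$, and the Ramanujan--Petersson conjecture allows $\theta=0$.

\begin{theorem}\label{thm1}
For all $h,N\in\N$ with $h\leq 2N^2$, we have
\[ E(h,N)\ll_\eps N^{7/6+\eps}h^{2\theta/3}. \]
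In particular, $E(h,N)\ll_\eps N^{21/16+\eps}$ unconditionally.
\end{theorem}

Note that $21/16$ is smaller than the exponent $4/3$ in the two classical estimates above. Our second theorem sharpens \eqref{CM}. It shows that the term $|\Delta|$ there is due to a secondary main term.

\begin{theorem}\label{thm2}
Let $h,N\in\N$ satisfy $h\leq 2N^2$, and put $\Delta=h-N^2$. Then
\[ T(h,N)=\Big(\frac{8N^2}{\zeta(2)}-4h\Big)\sum_{d\mid h}\frac1d+O_\eps\Big(N^{1+\eps}+N^\eps\frac{\Delta^2}{N^2}\Big), \]
and $E(h,N)\ll_\eps N^{1+\eps}+N^{\eps-2}\Delta^2$.
\end{theorem}

There is a companion result for small $h$.

\begin{theorem}\label{thm3}
If $h,N\in\N$ satisfy $h\leq N^2/4$, then
\[ E(h,N)\ll_\eps N^{1+\eps}+h^{8/3}N^{-11/3+\eps}. \]
\end{theorem}

The last two theorems have the following immediate consequence.

\begin{corollary}
The bound \eqref{conj} holds whenever $h=N^2+O(N^{3/2})$ or $h\ll N^{7/4}$.
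\end{corollary}

We do not prove \eqref{conj} for all $h$, and our method meets two known obstacles. Even for smooth weights, the best available error term is $O_\eps(N^{1+\eps}h^\theta)$, due to Ganguly--Guria \cite{GG2}. Moreover, a single face of the box leads to sums of Kloosterman sums with a sharp cut-off on the modulus. Our exponent $7/6$ corresponds to Kuznetsov's bound $\sum_{c\leq x}S(m,n;c)/c\ll_{m,n,\eps}x^{1/6+\eps}$ for such sums \cite{Ku}, whose exponent has not been lowered; see \cite{ST}. A routine use of the circle method does give \eqref{conj} for almost all $h$.

\begin{proposition}\label{prop5}
For all $N\in\N$ we have $\sum_{1\leq h\leq 2N^2}|E(h,N)|^2\ll_\eps N^{4+\eps}$.
\end{proposition}

\subsection*{Proof ideas}
We cut the box into smooth pieces according to the distance of each variable from $\pm N$. For a piece at distance $N/P$ from one face, the Weil bound gives the error $N^{3/2}/P$ and spectral theory gives $Nh^\theta P^{1/2}$. The smaller of these is at most $N^{7/6}h^{2\theta/3}$.

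The main difficulty lies at the edges where both factors of one product are near $\pm N$. Such an edge is a hyperbola. If the second factor is at distance $N/K$ from $\pm N$, then the curvature costs a factor $K^{1/2}$ in the first bound. We compensate exactly, by gaining $K^{-1/4}$ in the second. To do so, we write the error as a Fourier coefficient of a product of two theta series on ${\rm SL}_2(\Z)\backslash{\rm SL}_2(\R)$. A Hecke operator and a Sobolev inequality reduce matters to the $L^2$ norm of this product. The gain comes from restricting one theta series to a short range of frequencies, and from a third moment bound for the other.

Treating shifted convolution sums through products of automorphic vectors and Sobolev norms is an idea of Blomer--Harcos \cite{BH}. Grimmelt--Merikoski \cite{GM} study determinant equations directly on ${\rm SL}_2(\R)$, without the Kuznetsov formula. Norms of theta series are estimated by lattice point counting in \cite{KNS}.

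For Theorems \ref{thm2} and \ref{thm3} we sort the solutions by their largest coordinate. The count then splits into complete sums, two sets of reduced lattice bases of the kind studied by Bacher \cite{Ba}, and a small remainder.

\subsection*{Outline}
Section \ref{s2} contains preliminary lemmas. In \S\ref{s3} we decompose the box and apply the Weil bound. The spectral estimate occupies \S\ref{s4} and \S\ref{s5}. We prove Theorems \ref{thm2} and \ref{thm3} in \S\ref{s6}, Theorem \ref{thm1} in \S\ref{s7}, and Proposition \ref{prop5} in \S\ref{s8}.

\subsection*{Notation}
Implied constants may depend on $\eps>0$, whose value can change from line to line, and on orders of differentiation. We write $e(x)=e^{2\pi ix}$ and $\widehat W(\xi)=\int W(x)e(-x\cdot\xi)\d x$. The number and the sum of the divisors of $n$ are $\tau(n)$ and $\sigma(n)$, and $S(m,n;q)$ is the Kloosterman sum. A dyadic number is a power of $2$.

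\section{Preliminaries}\label{s2}

After a change of sign, our equation is $ad+bc=h$. On this quadric we use the measure $\d\nu=\d a\d c\d d/|c|$, which is Lebesgue measure on $\R^4$ divided by the differential of the form. It is therefore preserved by unimodular substitutions which preserve the form, and
\[ V(h,X):=\nu([-X,X]^4)=\sigma_\infty(h/X^2)X^2. \]
For a function $\Phi$ we define the discrepancy
\[ D(\Phi)=\sum_{\substack{a,b,c,d\in\Z\\ ad+bc=h}}\Phi(a,b,c,d)-\fS_h\int\Phi\d\nu. \]
We identify sets with their indicator functions, so that $E(h,N)=D([-N,N]^4)$. The same notation is used on the quadric $bc-ad=h$.

\begin{lemma}\label{vol}
We have $0\leq\partial_XV(h,X)\leq32X$. In the setting of Theorem \ref{thm2},
\[ V(h,N)=8N^2-4\zeta(2)h+O(\Delta^2N^{-2}\log 2N). \]
\end{lemma}

\begin{proof}
Let ${\rm Ar}(t)\leq4$ be the area of $\{(x,y)\in[-1,1]^2:xy>t\}$. By symmetry, $V(h,X)$ is eight times the measure of $\{|a|,|b|,|d|<c\leq X\}$. Putting $a=cx$ and $d=cy$, we get
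\[ V(h,X)=8\int_0^Xc\,{\rm Ar}(h/c^2-1)\d c. \]
This gives the first claim, and also
\[ V(h,\sqrt h)=8h\int_{[0,1]^2}\Big(1-\frac1{1+xy}\Big)\d x\d y=(8-4\zeta(2))h. \]
The second claim is trivial if $h<N^2/2$. Otherwise we integrate from $\sqrt h$ to $N$, using ${\rm Ar}(t)=2+O(|t|\log(2/|t|))$ for $|t|\leq1$.
\end{proof}

Let $\rho(c)$ be the number of solutions of $ad\equiv h\pmod c$. It is unchanged when $h$ is replaced by $-h$. Sorting by $(a,c)$ gives $\rho(c)=\sum_{k\mid(c,h)}k\varphi(c/k)\leq c\tau(c)$. The usual estimate for $\sum\varphi(n)$ then yields, for $X>0$,
\begin{equation}\label{rho}
\sum_{c\leq X}\rho(c)=\tfrac12\fS_hX^2+O(\tau(h)X\log(2+X)).
\end{equation}
We often use the bound $\sum_{1\leq m\leq X}(m,q)\leq\tau(q)X$. We also need the estimates
\[ |S(h,0;q)|\leq(h,q),\qquad |S(h,n;q)|\leq\tau(q)(n,q)^{1/2}q^{1/2}, \]
the second of which is Weil's \cite[Corollary 11.12]{IK}.

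\begin{lemma}\label{poisson}
Let $A,B\geq1$. Let $W$ be smooth and supported in a subset of $[-5,5]^2$ of area at most $\Sigma$, and suppose that $\partial_s^i\partial_z^jW(s,z)\ll A^iB^j$. Then
\[ \sum_{ad\equiv h\,({\rm mod}\,c)}W\Big(\frac ac,\frac dc\Big)=\rho(c)\widehat W(0,0)+\cE_c(W)+O\big(\tau(c)(h,c)(A+B)\Sigma\log 2AB\big), \]
where
\[ \cE_c(W):=\sum_{\ell\mid c}\ell\sum_{mn\neq0}S(h,mn;c/\ell)\widehat W(\ell m,\ell n)\ll c^{1/2+\eps}(AB\Sigma)^{1/2}. \]
\end{lemma}

\begin{proof}
Detect the congruence with additive characters $e(r(h-ad)/q)$, where $q=c/\ell$ and $(r,q)=1$, and apply Poisson summation modulo $q$. Since
\[ \sum_{a,d\,({\rm mod}\,q)}e((ma+nd-rad)/q)=q\,e(\overline rmn/q), \]
the left-hand side equals the sum defining $\cE_c(W)$, but extended over all $m,n\in\Z$. The same calculation gives $\rho(c)=\sum_{\ell\mid c}\ell S(h,0;c/\ell)$, which accounts for $m=n=0$. When $n=0\neq m$, we use $\widehat W(\ell m,0)\ll\Sigma(A/\ell|m|)^j$ with $j=1$ for $|m|\leq A$ and $j=2$ otherwise. The case $m=0\neq n$ is symmetric. These terms give the stated error.

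For dyadic $Y\geq1$, consider the pairs with $mn\neq0$ and
\[ Y/2<\max\{1,\ell|m|/A,\ell|n|/B\}\leq Y. \]
Parseval's identity for the periodisations of $W$, $\partial_s^2W$ and $\partial_z^2W$ shows that the sum of $|\widehat W(\ell m,\ell n)|^2$ over these pairs is $O(Y^{-4}\Sigma)$. The sum of $(mn,c)\leq(m,c)(n,c)$ over them is $O(\tau(c)^2Y^2AB/\ell^2)$. By the Weil bound and Cauchy's inequality, they contribute $O(c^{1/2+\eps}Y^{-1}(AB\Sigma)^{1/2})$. It remains to sum over $Y$ and $\ell$.
\end{proof}

Lemma \ref{poisson} applies equally with $-h$ in place of $h$. We deduce an estimate of a standard type for convex sets.

\begin{lemma}\label{convex}
If $\Omega\subseteq[0,1]^2$ is convex, then the number of integer points of $k\Omega$ with $xy\equiv-h\pmod k$ is $\rho(k)|\Omega|+O(k^\eps(k^{2/3}+(h,k)))$.
\end{lemma}

\begin{proof}
Put $\eta=k^{-1/3}$, and let $\varrho_t$ be a standard mollifier of radius $t$. Let $\Omega^\pm$ be the outer and inner parallel sets of $\Omega$ at distance $\eta$. Then $W^\pm=1_{\Omega^\pm}*\varrho_\eta$ satisfy $W^-\leq1_\Omega\leq W^+$ and $\int W^\pm=|\Omega|+O(\eta)$. Write $W^\pm$ as the sum of the functions $1_{\Omega^\pm}*(\varrho_t-\varrho_{2t})$ with $t=2^j\eta\leq1$, and one function $1_{\Omega^\pm}*\varrho_t$ with $1<t\leq2$. By convexity, each satisfies the hypotheses of Lemma \ref{poisson} with $A,B\asymp1/t$ and $\Sigma\ll t$. The total error is $O(k^\eps(k\eta+k^{1/2}\eta^{-1/2}+(h,k)))$.
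\end{proof}

\section{Smooth pieces of the box}\label{s3}

A \emph{bump of scale $M$}, for dyadic $M\geq1$, is a smooth function $\phi$ with $\phi^{(j)}\ll M^j$, supported in an interval $I\subseteq[-1,1]$ of length at most $2/M$. It is \emph{outer} if $I$ does not meet $(-1/4,1/4)$. For $X\geq\sqrt{h/2}$, a \emph{weight of height $X$} is a function
\[ \Phi(a,b,c,d)=\phi_1(c/X)\phi_2(b/X)\phi_3(a/X)\phi_4(d/X), \]
where $\phi_i$ is a bump of scale $M_i\leq2X$ on an interval $I_i$. We require that at least one $\phi_i$ is outer, and that $\phi_i$ is outer whenever $M_i\geq2$. When discussing such a weight we put $\lambda=h/X^2\leq2$.

\begin{lemma}\label{decomp}
Up to $O(N^{1+\eps})$, the error $E(h,N)$ is a sum of $O((\log2N)^4)$ terms $D(\Phi)$, where each $\Phi$ is a weight of height at most $N+1/2$.
\end{lemma}

\begin{proof}
Fix a smooth $\kappa:\R\to[0,1]$ which is $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$, and put $\chi_M(x)=\kappa(M(1-|x|))$. Let $X_0=N+1/2$, and let $M_0\in[X_0,2X_0)$ be dyadic. The function $\prod_i\chi_{M_0}(x_i/X_0)$ lies between the indicators of $[-N,N]^4$ and $[-X_0,X_0]^4$. By Lemma \ref{vol}, its discrepancy is $E(h,N)+O(N^{1+\eps})$.

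Write $\chi_{M_0}=\chi_1+\sum_{2\leq M\leq M_0}(\chi_M-\chi_{M/2})$. Each difference is the sum of two outer bumps of scale $M$. On expanding, we obtain weights of height $X_0$ and the term $\Phi_{X_0}$, where $\Phi_X=\prod_i\chi_1(x_i/X)$. Since $\chi_1(x)-\chi_1(2x)$ is the sum of two outer bumps of scale $1$, the difference $\Phi_X-\Phi_{X/2}$ is a sum of eight weights of height $X$. We keep halving $X$ until $2X^2<h$, at which point $\Phi_X$ vanishes on the quadric.
\end{proof}

The discrepancy is unchanged by the symmetries $a\leftrightarrow d$, $b\leftrightarrow c$, $(a,d)\leftrightarrow(c,b)$ and $(b,c)\mapsto(-b,-c)$. We use these freely. With $p=c/X$, put
\[ W_c(s,z)=\phi_1(p)\phi_2(\lambda/p-psz)\phi_3(ps)\phi_4(pz). \]

\begin{lemma}\label{weil}
Suppose that $I_1\subseteq[1/4,1]$, $M_1\geq M_2$ and $M_3\geq M_4$. Then
\[ D(\Phi)=\sum_{c\geq1}\cE_c(W_c)+O(X^{1+\eps})\ll X^{1+\eps}+X^{3/2+\eps}M_2^{1/2}M_1^{-1}. \]
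\end{lemma}

\begin{proof}
The sum of $\Phi$ over the solutions with given $c$ is the sum in Lemma \ref{poisson} with $W=W_c$. We may take $A=M_2+M_3$ and $B=M_2+M_4$. On the support of $W_c$, the product $sz$ lies in an interval of length $O(1/M_2)$. If $M_3\leq M_2$, this gives $\Sigma\ll M_2^{-1}\log2M_2$. If $M_3>M_2$, then $\phi_3$ is outer, so $|s|\asymp1$ and $\Sigma\ll1/(AB)$. In both cases
\[ (A+B)\Sigma\ll X^\eps,\qquad AB\Sigma\ll X^\eps M_2. \]
The error terms in Lemma \ref{poisson} thus sum to $O(X^{1+\eps})$. As there are $O(X/M_1)$ relevant values of $c$, the bound for $\sum_c\cE_c(W_c)$ also follows. Finally, the function
\[ w(c)=\widehat W_c(0,0)=\frac{\phi_1(p)}{p^2}\iint\phi_2\Big(\frac{\lambda-sz}p\Big)\phi_3(s)\phi_4(z)\d s\d z \]
has derivative $O(M_1/X)$, and so has total variation $O(1)$. By \eqref{rho} and partial summation,
\[ \sum_c\rho(c)w(c)=\fS_h\int c\,w(c)\d c+O(X^{1+\eps})=\fS_h\int\Phi\d\nu+O(X^{1+\eps}).\qedhere \]
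\end{proof}

\section{Hecke operators and closed horocycles}\label{s4}

Let $G={\rm SL}_2(\R)$ and $\Gamma={\rm SL}_2(\Z)$, and put
\[ \sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\overline\sn(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\sa(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}. \]
Let $Hf(g)$ and $Ff(g)$ be the derivatives at $0$ of $s\mapsto f(g\sa(e^{2s}))$ and $t\mapsto f(g\overline\sn(t))$. In the coordinates $g=\sn(x)\left(\begin{smallmatrix}0&-1/u\\u&\xi\end{smallmatrix}\right)$, Haar measure is $\d x\d u\d\xi$. We write $\|\cdot\|$ for the norm on $L^2(\Gamma\backslash G)$, and $L^2_0$ for the subspace of functions with mean zero.

The Hecke operator
\[ \sT_hf(g)=h^{-1/2}\sum_{\substack{ad=h\\a,d>0}}\ \sum_{b\,({\rm mod}\,d)}f\Big(h^{-1/2}\begin{pmatrix}a&b\\0&d\end{pmatrix}g\Big) \]
commutes with right translations. Its spectrum on $L_0^2$ is given by the Hecke eigenvalues of Maass cusp forms, holomorphic cusp forms and unitary Eisenstein series. Those of the last two kinds are at most $\tau(h)$ in absolute value, by Deligne's theorem in the holomorphic case. Hence (see \cite{COU})
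\begin{equation}\label{hecke}
\|\sT_hf\|\leq\tau(h)h^\theta\|f\|\qquad(f\in L^2_0).
\end{equation}
This is the only fact from spectral theory that we need.

\begin{lemma}\label{trace}
Let $\Psi$ be a smooth function on $\Gamma\backslash G$ with $F^jH^i\Psi\in L^2_0$ for $i,j\in\{0,1\}$. Let $P,Q\geq1$ and $\lambda=h/X^2\leq2$. Then
\[ X^2\int_0^1\Psi(\sn(\alpha)\sa(X^{-2}))e(-h\alpha)\d\alpha\ll Xh^{\theta+\eps}\Big(PQ+\frac P\lambda\Big)^{1/2}\max_{i,j\in\{0,1\}}\frac{\|F^jH^i\Psi\|}{P^iQ^j}. \]
\end{lemma}

\begin{proof}
Put $f=\sT_h\Psi$ and $g_{x,s,t}=\sn(x)\sa(\lambda)\overline\sn(t)\sa(e^{2s})$, and define
\[ J(s,t)=\int_0^1f(g_{x,s,t})e(-x)\d x. \]
We have $f(\sn(x)\sa(y))=h^{-1/2}\sum_{a,b,d}\Psi(\sn(\frac{ax+b}d)\sa(\frac{ay}d))$. Only $a=1$ contributes to the coefficient of $e(x)$, and we find that the integral in the lemma is $h^{-1/2}J(0,0)$.

The fundamental theorem of calculus in each variable gives
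\[ |J(0,0)|^2\ll PQ\sum_{i,j\in\{0,1\}}P^{-2i}Q^{-2j}\int_0^{1/P}\!\!\int_0^{1/Q}|\partial_t^j\partial_s^iJ|^2\d t\d s. \]
Differentiating $J$ in this way replaces $f$ by $e^{2js}F^jH^if$. The bottom row of $g_{x,s,t}$ is $\lambda^{-1/2}(te^s,e^{-s})$, so Haar measure is $\lambda^{-1}\d x\d s\d t$. In the range of integration, these bottom rows lie in a rectangle of area $O(1/(\lambda Q))$ with a vertex at the origin. Such a rectangle contains $O(1+1/(\lambda Q))$ primitive vectors of any unimodular lattice, as one sees by ordering them by argument. An element of $\Gamma$ is determined by its bottom row up to left multiplication by $\sn(\Z)$. So the points $g_{x,s,t}$ with $0\leq x<1$ cover each point of $\Gamma\backslash G$ at most $O(1+1/(\lambda Q))$ times. By Cauchy's inequality,
\[ |J(0,0)|^2\ll PQ(\lambda+1/Q)\sum_{i,j}P^{-2i}Q^{-2j}\|\sT_hF^jH^i\Psi\|^2. \]
Now use \eqref{hecke} and $X^2h^{-1/2}=X\lambda^{-1/2}$.
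\end{proof}

\section{A product of theta series}\label{s5}

In this section $\Phi$ is a weight of height $X$ such that
\begin{equation}\label{order}
I_1\subseteq[1/4,1],\qquad M_1\geq M_2,\qquad M_3\geq M_4,\qquad M_1M_2\geq M_3M_4.
\end{equation}
We put $P=\max\{M_1,M_3\}$, $Q=M_1M_2$ and $K=\max\{M_2,M_3\}$, so that
\[ K\leq P\leq Q\leq M_1^2. \]
Our goal is the following estimate, in proving which we may assume that $X\geq2$.

\begin{proposition}\label{spec}
We have $D(\Phi)\ll X^{1+\eps}h^\theta(P^{1/2}K^{-1/4}+\lambda^{-1/2})$.
\end{proposition}

\subsection{The test functions}
Let $\psi(p,t)=\phi_1(p)\phi_2(t)$. If $M_3>M_2$, we put
\[ \phi(s,z)=\phi_3(s)\phi_4(z),\qquad Z(s)=M_4. \]
Suppose instead that $M_3\leq M_2$. The numbers $\lambda-pt$ with $(p,t)\in I_1\times I_2$ fill an interval of length $O(1/M_2)$. Choose $\omega$ equal to $1$ there, supported in an interval of length $O(1/M_2)$, and with $\omega^{(j)}\ll M_2^j$. We then put
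\[ \phi(s,z)=\phi_3(s)\phi_4(z)\omega(sz),\qquad Z(s)=M_4+M_2|s|. \]
In both cases, with $p=c/X$,
\begin{equation}\label{factor}
W_c(s/p,z/p)=\phi(s,z)\psi(p,(\lambda-sz)/p),
\end{equation}
and
\begin{equation}\label{adm}
\partial_p^i\partial_t^j\psi\ll M_1^iM_2^j,\qquad\partial_s^i\partial_z^j\phi\ll K^iZ(s)^j.
\end{equation}
The following facts are read off from the definitions.
\begin{enumerate}
\item[(i)] For $|s|\leq1$ we have $Z(s)\ll K$ and $KZ(s)\ll Q$.
\item[(ii)] For fixed $s$, the support of $\phi(s,\cdot)$ has measure $O(1/Z(s))$. The support of $\phi$ has area $O(K^{-1}\log2K)$.
\item[(iii)] The relevant values of $s$ are covered by $O(\log X)$ intervals $J\subseteq[-1,1]$, on each of which $Z(s)\asymp Z_J$ for some $Z_J\gg1+M_2|J|$.
\end{enumerate}
For (iii), take $J=I_3$ in the first case. In the second, take $[-1/M_2,1/M_2]$ and dyadic intervals.

Call a pair of smooth functions \emph{admissible} if they satisfy \eqref{adm} and are supported in the supports of $\psi$ and $\phi$ respectively. Write $\widetilde f(s,\eta)=\int f(s,z)e(z\eta)\d z$. For any admissible pair, which we again call $(\psi,\phi)$, integration by parts gives
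\begin{equation}\label{decay}
\widetilde\psi(p,\eta)\ll\frac1{M_2}\Big(1+\frac{|\eta|}{M_2}\Big)^{-5},\qquad
\widetilde\phi(s,\eta)\ll\frac1{Z(s)}\Big(1+\frac{|\eta|}{Z(s)}\Big)^{-2}.
\end{equation}

\subsection{The automorphic function}
For a non-zero row vector $v\in\Z^2$, let $\ell(v)$ be the greatest common divisor of its entries, and let $\gamma_v\in\Gamma$ have bottom row $v/\ell(v)$. Put $\ell_0=KX^\eps$, and define
\[ \Theta(g)=\sum_{w\in\Z^2}\widetilde\phi(wg),\qquad
\Theta^v(g)=\Theta(g)-\int_0^1\Theta(\sn(x)\gamma_vg)\d x, \]
\[ \Psi(g)=\Psi_{\psi,\phi}(g)=\sum_{\substack{v\neq0\\ \ell(v)\leq\ell_0}}\widetilde\psi(vg)\Theta^v(g). \]
Since $\Theta^v(\gamma g)=\Theta^{v\gamma}(g)$, the function $\Psi$ is left $\Gamma$-invariant.

Suppose that $vg=(p,\eta)$ with $p\in I_1$, and let $\ell=\ell(v)$. Then for some $x\in\R$,
\[ \gamma_vg=g(\ell,p,\eta,x):=\sn(x)\begin{pmatrix}0&-\ell/p\\p/\ell&\eta/\ell\end{pmatrix}. \]
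The lattice $\Z^2g$ consists of the points
\begin{equation}\label{lattice}
\Big(s,\frac{\eta s-\ell m}p\Big),\qquad s=\frac{(k+mx)p}\ell,\qquad m,k\in\Z.
\end{equation}
Poisson summation in $k$ gives the Fourier expansion of $\Theta$ in $x$. On removing the constant term, we obtain
\begin{equation}\label{fourier}
\Theta^v(g)=\frac\ell p\sum_{mn\neq0}\cI(\ell m,\ell n)e(mnx),
\end{equation}
where
\[ \cI(m,n)=\iint\phi(s,z)e\Big(\frac{\eta sz-mz-ns}p\Big)\d s\d z. \]
In particular, $\Theta^v(g)$ grows at most polynomially in $\eta$. The same holds for its derivatives, so $\Psi$ is smooth and may be differentiated term by term.

We also record the unfolding formula. If $f(v\gamma,g)=f(v,\gamma g)$ for $\gamma\in\Gamma$, and $f$ vanishes unless $vg\in I_1\times\R$, then
\begin{equation}\label{unfold}
\int_{\Gamma\backslash G}\sum_{v\neq0}f(v,g)\d g=\sum_{\ell\geq1}\frac1{\ell^2}\int_{I_1\times\R}\int_0^1f\big((0,\ell),g(\ell,p,\eta,x)\big)\d x\d p\d\eta
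\end{equation}
whenever $f\geq0$ or the integral converges absolutely.

\begin{lemma}\label{coeff}
For the pair $(\psi,\phi)$ in \eqref{factor}, we have
\[ \sum_{c\geq1}\cE_c(W_c)=X^2\int_0^1\Psi(\sn(\alpha)\sa(X^{-2}))e(-h\alpha)\d\alpha+O(1). \]
\end{lemma}

\begin{proof}
Let $g=\sn(\alpha)\sa(X^{-2})$ and $v=(c,r)=\ell(q,r')$, where $(q,r')=1$. Then $p=c/X$ and $\eta=X(c\alpha+r)$. Comparing first columns in $\gamma_vg=g(\ell,p,\eta,x)$ shows that $x\equiv\overline{r'}/q\pmod1$. Moreover,
\[ e(-h\alpha)=e(hr'/q)e(-\lambda\eta/p),\qquad X^2\d\alpha=\d\eta/p. \]
The sum over $r\in\Z$ and the integral over $\alpha$ combine into a sum over $r$ modulo $c$ and an integral over $\eta\in\R$. By \eqref{fourier}, the main term on the right-hand side of the lemma is therefore
\[ \sum_{c\geq1}\sum_{\substack{\ell\mid c\\ \ell\leq\ell_0}}\frac\ell{p^2}\sum_{mn\neq0}S(h,mn;c/\ell)\int\widetilde\psi(p,\eta)e(-\lambda\eta/p)\cI(\ell m,\ell n)\d\eta. \]
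By Fourier inversion and \eqref{factor}, the integral is $p^2\widehat W_c(\ell n,\ell m)$. So we have recovered the part of $\sum_c\cE_c(W_c)$ with $\ell\leq\ell_0$. The rest is $O(1)$, since $\widehat W_c(\ell m,\ell n)\ll(K/(\ell|m|+\ell|n|))^j$ for every $j$.
\end{proof}

\subsection{The norm}
The next lemma is the main point of the argument.

\begin{lemma}\label{norm}
For every admissible pair, $\Psi\in L^2_0$ and $\|\Psi\|\ll X^\eps Q^{-1/2}K^{-1/4}$.
\end{lemma}

\begin{proof}
For dyadic $Y\geq1$, let $R_Y=I_1\times[-YM_2,YM_2]$. Let $\mu(g)$ be the number of $v$ with $vg\in R_Y$ and $\ell(v)\leq\ell_0$, and let $U_Y(g)$ be the sum of $|\Theta^v(g)|$ over these $v$. By \eqref{decay}, we have $\Psi\ll M_2^{-1}\sum_YY^{-5}U_Y$. So the norm bound will follow from
\begin{equation}\label{UY}
\|U_Y\|^2\ll X^\eps Y^6M_2M_1^{-1}K^{-1/2}.
\end{equation}
Once this is known, \eqref{fourier} and \eqref{unfold} show that $\Psi$ has mean zero.

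Fix $(p,\eta)\in R_Y$, and write $v=(0,\ell)$ and $g=g(\ell,p,\eta,x)$. We claim that
\begin{align}
\Theta^v(g)&\ll X^\eps Y^3,\label{A}\\
\sum_{\ell\geq1}\ell^{-2}\int_0^1|\Theta^v(g)|^2\d x&\ll X^\eps Y^2K^{-1},\label{B}\\
\sum_{\ell\leq\ell_0}\ell^{-2}\int_0^1\mu(g)^2\d x&\ll X^\eps Y^2.\label{C}
\end{align}
The first bound gives $\|U_Y\|^2\ll X^\eps Y^3\int\mu U_Y\d g$. We unfold the sum $U_Y$ by \eqref{unfold}, and apply Cauchy's inequality in $(\ell,x)$ with \eqref{B} and \eqref{C}. This gives $\int\mu U_Y\d g\ll X^\eps|R_Y|Y^2K^{-1/2}$. Since $|R_Y|\ll YM_2/M_1$, we obtain \eqref{UY}.

\smallskip
\emph{Proof of \eqref{A}.} The points \eqref{lattice} with $m=0$ do not depend on $x$, so they cancel in $\Theta^v$. It suffices to bound the sum of $|\widetilde\phi|$ over the points with $m\neq0$, uniformly in $x$. Take an interval $J$ from (iii). For each $m$ there are $O(1+\ell|J|)$ values of $k$ with $s\in J$.

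Suppose that $\ell\leq2YM_2$, and fix $s_J\in J$. For $s\in J$ we have $|\eta s-\eta s_J|\leq YM_2|J|\ll YZ_J$. By \eqref{decay}, the contribution of $J$ is
\[ \ll(1+\ell|J|)\frac{Y^2}{Z_J}\sum_{m}\Big(1+\frac{|\eta s_J-\ell m|}{Z_J}\Big)^{-2}
\ll Y^2(1+\ell|J|)\Big(\frac1{Z_J}+\frac1\ell\Big)\ll Y^3. \]
If $\ell>2YM_2$, then $|\eta s-\ell m|\geq\ell|m|/2$, and the contribution is
\[ \ll\frac{1+\ell|J|}{Z_J}\sum_{m\geq1}\Big(1+\frac{\ell m}{Z_J}\Big)^{-2}\ll\frac{1+\ell|J|}\ell\ll1. \]
Summing over $J$ proves \eqref{A}.

\smallskip
\emph{Proof of \eqref{B}.} By \eqref{fourier}, Parseval's identity and the divisor bound, the left-hand side is
\[ \ll\sum_{\ell\geq1}\sum_{mn\neq0}\tau(|mn|)|\cI(\ell m,\ell n)|^2\ll\sum_{mn\neq0}(m^2+n^2)^\eps|\cI(m,n)|^2. \]
The function $\phi(s,z)e(\eta sz/p)$ is bounded, and its first derivatives are $O(YK)$. By (ii) and Parseval's identity modulo $p\Z^2$,
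\[ \sum_{m,n}|\cI(m,n)|^2\ll\frac{\log2K}K,\qquad\sum_{m,n}(m^2+n^2)|\cI(m,n)|^2\ll(YK)^2\frac{\log2K}K. \]
H\"older's inequality now gives \eqref{B}.

\smallskip
\emph{Proof of \eqref{C}.} Let $\cB_t=[-t/M_1,t/M_1]\times[-tYM_2,tYM_2]$, and let $t_1$ be the least $t$ for which $\cB_t$ contains a non-zero point of $\Z^2g$. We have $R_Y-R_Y\subseteq\cB_2$, and $\cB_2$ has area $O(Y)$. The usual count of lattice points by successive minima gives
\[ \mu(g)\leq|\Z^2g\cap\cB_2|\ll Y+1/t_1. \]
Let $t\leq1$ be dyadic, and suppose that a non-zero point \eqref{lattice} lies in $\cB_t$. If $m=0$, then $t\geq M_1/(4\ell)$. If $m\neq0$, then
\[ \ell|m|\leq2tYM_2\qquad\text{and}\qquad|k+mx|\leq4t\ell/M_1. \]
The first inequality forces $t\geq1/(2YM_2)$. For given $m\neq0$, the second has a solution $k$ for a set of $x\in[0,1]$ of measure at most $8t\ell/M_1$. So the case $m\neq0$ occurs on a set of measure $O(t^2YM_2/M_1)=O(t^2Y)$. Multiplying by $t^{-2}$ and summing over $t$, we find that
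\[ \int_0^1\mu(g)^2\d x\ll Y^2\log X+(\ell/M_1)^2. \]
Since $\ell_0\leq X^\eps M_1^2$, this proves \eqref{C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spec}]
On functions of $(s,\eta)=wg$, the operators $H$ and $F$ act as $s\partial_s-\eta\partial_\eta$ and $\eta\partial_s$. Applying them to $\widetilde f(wg)$ therefore replaces $f$ by
\[ (s\partial_s+z\partial_z+1)f\qquad\text{and}\qquad\frac i{2\pi}\partial_s\partial_zf \]
respectively. By \eqref{adm} and (i), the first operation divided by $P$ and the second divided by $Q$ preserve admissibility, whether applied to $\psi$ or to $\phi$. Also, $H$ and $F$ commute with the passage from $\Theta$ to $\Theta^v$. By the product rule, for $i,j\in\{0,1\}$ the function $P^{-i}Q^{-j}F^jH^i\Psi$ is a sum of at most four functions $\Psi_{\psi',\phi'}$ with $(\psi',\phi')$ admissible. Lemmas \ref{weil}, \ref{coeff}, \ref{trace} and \ref{norm} now give
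\[ D(\Phi)\ll X^{1+\eps}+X^{1+\eps}h^\theta(PQ+P/\lambda)^{1/2}Q^{-1/2}K^{-1/4}. \]
The proposition follows because $1\leq K\leq P\leq Q$.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{s6}

For $0<X\leq\infty$, define the sets of real points
\[ \cC_\pm(X)=\{bc\pm ad=h,\ 0<a,d<c\leq X\},\qquad\cA_\pm(X)=\cC_\pm(X)\cap\{b>c\}. \]
The number of integer points of $\cC_\pm(N)$ with given $c$ is $\rho(c)$, with an error $O(c)$ that occurs only if $c\mid h$. Also $\nu(\cC_\pm(N))=N^2/2$. So \eqref{rho} gives
\begin{equation}\label{complete}
D(\cC_\pm(N))\ll N^{1+\eps}.
\end{equation}

\begin{lemma}\label{largest}
If $h\leq2N^2$, then $E(h,N)=-16D(\cA_+(N))-16D(\cA_-(N))+O(N^{1+\eps})$.
\end{lemma}

\begin{proof}
The divisor bound shows that $O(N^{1+\eps})$ solutions in the box have a zero coordinate, or two coordinates of equal absolute value. Indeed, either one coordinate divides $h$, or one product equals $h\pm x^2$ with $|x|\leq N$. By symmetry, up to this error, $E(h,N)$ is eight times the discrepancy of
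\[ \{ad+bc=h,\ 0<|a|,|d|<c\leq N,\ |b|<c\}. \]
Without the condition $|b|<c$, this set consists of two copies each of $\cC_+(N)$ and $\cC_-(N)$. On these sets $b>-c$, since $h>0$, and $b=c$ holds for $O(N^{1+\eps})$ integer points. The points with $b>c$ form $\cA_\pm(N)$. Now apply \eqref{complete}.
\end{proof}

\subsection{Reduced bases}
We shall use Bacher's theorem \cite[Theorem 1.1]{Ba} that the number of solutions of $bc-ad=h$ in non-negative integers with $\min\{b,c\}>\max\{a,d\}$ is
\begin{equation}\label{bacher}
\sum_{k\mid h,\ k^2\geq h}(k+1-h/k)=\sigma(h)+O(h^{1/2+\eps}).
\end{equation}
For prime $h$ he also records the corresponding count for $bc+ad=h$. We need the substitution
\begin{equation}\label{subst}
x=c-a,\qquad y=c-d,\qquad k=b+c-a-d.
\end{equation}
It is unimodular, it turns $bc-ad$ into $ck-xy$, and it turns $b>c$ into $x+y<k$. If $0<x,y<c$ and $x+y\leq k$, then $xy<ck/2$. So on the quadric $ck-xy=h$ these conditions imply that
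\begin{equation}\label{ksmall}
k<2h/c.
\end{equation}

\begin{lemma}\label{reduced}
We have $D(\cA_\pm(\infty))\ll h^{1/2+\eps}$.
\end{lemma}

\begin{proof}
Putting $a=cs$ and $d=cz$, we find that
\[ \nu(\cA_\pm(\infty))=\frac h2\int_{[0,1]^2}\frac{\d s\d z}{1\pm sz}. \]
Thus $\fS_h\nu(\cA_-(\infty))=\sigma(h)/2$ and $\fS_h\nu(\cA_+(\infty))=\sigma(h)/4$.

Among the solutions counted by \eqref{bacher}, at most $2h^{1/2}\tau(h)$ have $ad=0$. The others with $b=c$ have $x+y=k$. Hence $k<2c$, so that $k<2\sqrt h$ by \eqref{ksmall}, and $x^2\equiv h\pmod k$. This congruence has $O(k^\eps(h,k))$ roots, so there are $O(h^{1/2+\eps})$ such solutions. Half of the remaining solutions have $b>c$, which settles the minus sign.

To an integer point of $\cA_+(\infty)$ attach the lattice spanned by $u=(b,a)$ and $v=(-d,c)$. This is one of the $\sigma(h)$ sublattices of $\Z^2$ of index $h$. Its only shortest non-zero vectors in the supremum norm are $\pm v$, because the norm of $mu+nv$ exceeds $c$ whenever $m\neq0$. As $v$ and the condition $0<a<c$ determine $u$, distinct points give distinct lattices.

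Conversely, suppose that a lattice of index $h$ has a shortest vector $v=(-d,c)$ with $0<d<c$. Complete it to a basis by $u=(b,a)$ with $bc+ad=h$ and $0\leq a<c$. Then $|b|\geq c$ and $bc>-c^2$, so $b\geq c$ and $c\leq\sqrt h$. We obtain a point of $\cA_+(\infty)$ unless $a=0$ or $b=c$, which happens in $O(h^{1/2+\eps})$ cases.

Finally, suppose that a shortest vector lies on an axis or a diagonal. Its norm $c$ divides $h$, and $c\leq\sqrt h$ by Minkowski's theorem. Each such vector is primitive in $c$ lattices of index $h$, so $O(h^{1/2+\eps})$ lattices arise in this way. The symmetries of the square permute the four pairs of opposite octants transitively. Hence $\cA_+(\infty)$ has $\sigma(h)/4+O(h^{1/2+\eps})$ integer points.
\end{proof}

\subsection{The range near $N^2$}
\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{vol}, it suffices to bound $E(h,N)$. We may assume that $h\geq N^2/2$, since $E(h,N)\ll N^{2+\eps}$ by the divisor bound.

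If $h\geq N^2$, then $\cA_-(N)=\cC_-(N)$, and we put $\cR=\cA_+(\infty)\setminus\cA_+(N)$. If $h<N^2$, then $\cA_+(N)=\cA_+(\infty)$, and we put $\cR=\cC_-(N)\setminus\cA_-(N)$. In either case \eqref{complete} and Lemmas \ref{largest} and \ref{reduced} give
\[ E(h,N)=16D(\cR)+O(N^{1+\eps}). \]
On $\cR$, both $b$ and $c$ lie between $N$ and $h/N$, which is an interval of length $|\Delta|/N$. Moreover, $0<ad\leq|\Delta|$ and $0<a,d<2N$. By the divisor bound, $\cR$ has $O(N^\eps(1+|\Delta|/N)^2)$ integer points. Integrating first over $a$ and $d$ gives $\nu(\cR)\ll\Delta^2N^{-2}\log2N$. The theorem follows.
\end{proof}

\subsection{Small determinants}
\begin{proof}[Proof of Theorem \ref{thm3}]
Put $L=h/N\leq N/4$ and $\cT=\cA_-(\infty)\setminus\cA_-(N)$. Since $\cA_+(N)=\cA_+(\infty)$, Lemmas \ref{largest} and \ref{reduced} give
\[ E(h,N)=16D(\cT)+O(N^{1+\eps}). \]
In the variables \eqref{subst}, the set $\cT$ is given by $ck-xy=h$, $0<x,y<c$, $x+y<k$ and $c>N$. By \eqref{ksmall} these imply $k<2L$. Conversely, given the other conditions, $k<2L$ implies $x,y<c$. So $\cT$ is parametrised by $0<k<2L$ and $(x,y)\in k\Omega_k$, where
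\[ \Omega_k=\{(s,z):s,z>0,\ s+z<1,\ sz>(Nk-h)/k^2\}. \]
Its integer points correspond to integers $k,x,y$ with $xy\equiv-h\pmod k$, and $\nu(\cT)=\int_0^{2L}k|\Omega_k|\d k$. The sets $\Omega_k$ are convex, and they decrease as $k$ increases. By \eqref{rho} and partial summation,
\[ \sum_{k<2L}\rho(k)|\Omega_k|=\fS_h\nu(\cT)+O(N^{1+\eps}). \]
It remains to compare the number of points with given $k$ with $\rho(k)|\Omega_k|$.

If $k\leq L$, then $\Omega_k$ is a triangle of area $1/2$. The involution $(x,y)\mapsto(k-x,k-y)$ preserves the congruence and exchanges this triangle with the opposite one. There are $O(k^\eps(h,k))$ solutions on the diagonal $x+y=k$, and solutions with $k\mid x$ or $k\mid y$ occur only if $k\mid h$. So the count is $\rho(k)/2+O(k^\eps(h,k))$.

If $L+L^2/N<k<2L$, then $Nk-h>L^2>k^2/4$, and $\Omega_k$ is empty. To the at most $1+L^2/N$ remaining values of $k$ we apply Lemma \ref{convex}. Altogether,
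\[ D(\cT)\ll N^\eps\big(N+(1+L^2/N)L^{2/3}\big)\ll N^\eps(N+h^{8/3}N^{-11/3}).\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s7}

Let $\Phi$ be a weight of height $X$. The symmetries allow us to assume \eqref{order}. Indeed, the three inequalities can be arranged, and they force $M_1\geq2$ unless all the scales are $1$. In the former case $\phi_1$ is outer, and in the latter we label an outer bump as $\phi_1$.

If $P=M_1$, we apply Lemma \ref{weil}. Otherwise $\phi_3$ is outer, and we apply that lemma with the two products interchanged. As $M_2,M_4\leq K$, in both cases
\[ D(\Phi)\ll X^{1+\eps}+X^{3/2+\eps}K^{1/2}P^{-1}. \]
We combine this with Proposition \ref{spec}, using the identity
\[ \big(X^{3/2}K^{1/2}P^{-1}\big)^{1/3}\big(Xh^\theta P^{1/2}K^{-1/4}\big)^{2/3}=X^{7/6}h^{2\theta/3}. \]
This gives $D(\Phi)\ll X^\eps(X^{7/6}h^{2\theta/3}+X^2h^{\theta-1/2})$. By Lemma \ref{decomp},
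\[ E(h,N)\ll N^\eps\big(N^{7/6}h^{2\theta/3}+N^2h^{\theta-1/2}\big). \]
If $h\geq N^{29/16}$, then the first term dominates, because
\[ \frac{29}{16}\Big(\frac12-\frac\theta3\Big)\geq\frac{29}{16}\cdot\frac{89}{192}>\frac56. \]
If $h<N^{29/16}$ and $N$ is large, then Theorem \ref{thm3} gives $E(h,N)\ll N^{7/6+\eps}$. This proves the first assertion. For the second, take $\theta=7/64$ and note that $7/6+7/48=21/16$. \qed

\section{Proof of Proposition \ref{prop5}}\label{s8}

Put $X=N+1/2$, and define
\[ U(\alpha)=\sum_{|a|,|d|\leq N}e(\alpha ad),\qquad I(\gamma)=\int_{[-1,1]^2}e(\gamma sz)\d s\d z\ll\frac1{1+|\gamma|}. \]
Then $T(h,N)$ is the $h$-th Fourier coefficient of $U^2$, and $\sigma_\infty$ is the Fourier transform of $I^2$.

Write $\alpha=r/q+\beta$ with $(r,q)=1$, $q\leq2N$ and $|\beta|\leq1/(2qN)$. Summing the geometric series in $d$, we see that the terms with $q\nmid a$ contribute $O(N\log2N)$. For $q\mid a$, the sum over $d$ is $\sin(2\pi X\beta a)/(\pi\beta a)+O(1)$. This function of $a$ is $O(N)$ and has variation $O(N\log2N)$ on $[-X,X]$. Hence
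\[ U(\alpha)=X^2q^{-1}I(X^2\beta)+O(N\log2N). \]
Let $U^*$ be this main term on the essentially disjoint arcs $|\beta|\leq1/(4qN)$ with $q\leq2N$, and let $U^*=0$ elsewhere. Then $U-U^*\ll N\log2N$ everywhere, and $\int_0^1|U^*|^2\ll N^2\log2N$. Therefore $\int_0^1|U^2-U^{*2}|^2\ll N^{4+\eps}$.

Since $\sum_{q\geq1}S(h,0;q)q^{-2}=\fS_h$, the $h$-th Fourier coefficient of $U^{*2}$ is
\[ X^2\sum_{q\leq2N}\frac{S(h,0;q)}{q^2}\big(\sigma_\infty(h/X^2)+O(q/N)\big)=\fS_hV(h,N)+O(N^{1+\eps}), \]
where we used Lemma \ref{vol} to replace $X$ by $N$. Bessel's inequality completes the proof. \qed

\end{document}
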